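\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newenvironment{restated}[2]
  {\par\medskip\noindent{\bf #1~\ref{#2}.}\ \itshape\ignorespaces}{\par}

\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\yes}{\textup{\textsc{yes}}}
\newcommand{\no}{\textup{\textsc{no}}}

\title{A Short Proof of the Blocker Postulates\\ for the Recursive Measure of Voting Power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Abizadeh and Vetta formulated five postulates on the voting power of blockers, and showed that their Recursive Measure obeys them all, unlike the Penrose-Banzhaf measure and the Shapley-Shubik index. We give a short, self-contained proof. Let the successful voters switch sides in random order, each doing so unless this would overturn the outcome. A voter's Recursive Measure is the probability that it is called and cannot switch. The two {\em subadditivity} postulates then follow from the union bound, the two {\em minimum-power} postulates from an inclusion of events, and the {\em added-blocker} postulate from a bijection.
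\end{abstract}

\section{Introduction}\label{sec:intro}

One test of a measure of voting power is how it treats blockers, the players who hold a veto. Building on Felsenthal and Machover (1998), Abizadeh and Vetta (2022) made this test precise with five postulates. Their main result is that the Recursive Measure (RM) obeys all five, whereas the Shapley-Shubik index (SS) obeys three and the Penrose-Banzhaf measure (PB) only one.

Their proof, the only earlier one known to us, has two substantial parts. For subadditivity, it merges two players at a time, groups the divisions in fours, and separates three cases. The last case rests on two further claims, proved by pairing lattice paths with ``mirror'' and ``twin'' paths, each with its own subcases. For minimum power, it bounds efficacy scores level by level and evaluates a binomial sum.

We replace both parts by one observation. RM is the probability of an event, and for a blocker that event is simply that a certain random set wins. A bloc of any size can then be treated in one step, with no pairing of paths and no counting. The proof starts from the recursive definition and assumes no earlier result about RM. We also prove the accompanying results for PB and SS, so that all nine theorems of Abizadeh and Vetta (2022) are recovered, under the numbers they have in the arXiv text.

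Several ingredients are borrowed. The interpretation of RM by random walks is due to Abizadeh and Vetta (2024). Our Lemma~\ref{lem:holdout} recasts their walk using a standard device for random greedy processes, which is to draw the whole order in advance (see, e.g., Spencer 1995). Generating the order of the players by independent uniform times goes back to Owen (1972). The counterexamples for PB and SS, and the bijection for the added-blocker postulate, are those used by Abizadeh and Vetta (2022). Our contribution is the exact formula for a blocker's power in Lemma~\ref{lem:blocker}, and the proofs of subadditivity and minimum power that it yields.

\section{Three Measures of Voting Power}\label{sec:measures}

We first recall the games and the measures, and then describe the random process on which the proofs rest.

\subsection{Simple Voting Games}

A {\em simple voting game} $\G=([n],\W)$ consists of players $[n]=\{1,\dots,n\}$ and a family $\W$ of subsets of $[n]$ that is closed under taking supersets, with $[n]\in\W$ and $\emptyset\notin\W$. We identify a {\em division} with its set $S$ of \yes-voters; the other players vote \no. If $S\in\W$, the outcome is \yes\ and $S$ {\em wins}. Otherwise the outcome is \no\ and $S$ {\em loses}.

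A player is {\em successful} in $S$ if its vote agrees with the outcome, and {\em decisive} if switching its vote alone would change the outcome. By monotonicity, decisive players are successful. A \yes-{\em blocker} belongs to every winning set, and a \no-{\em blocker} belongs to no losing set. A player who is both is a {\em dictator}.

\subsection{The Two Classic Measures}

The measure $PB_i$ is the fraction of divisions in which $i$ is decisive (Penrose 1946; Banzhaf 1965).

The index $SS_i$ is the probability that $i$ is {\em pivotal} in a uniformly random ordering of the players, meaning that its predecessors lose without it and win with it (Shapley and Shubik 1954). Equivalently, $SS_i$ is the sum of $(k-1)!\,(n-k)!/(2\cdot n!)$ over the divisions in which $i$ is decisive, where $k$ is the number of players on $i$'s side, including $i$.

\subsection{The Recursive Measure}

A {\em loyal child} of $S$ is a division obtained from $S$ by switching the vote of one player who is successful but not decisive. Let $LC(S)$ be the set of loyal children of $S$. The {\em efficacy score} of player $i$ and its a priori Recursive Measure (written $RM'_i$ by Abizadeh and Vetta) are
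\[
\alpha_i(S)=
\begin{cases}
1 & \text{if $i$ is decisive in $S$,}\\
0 & \text{if $i$ is unsuccessful in $S$,}\\
\frac{1}{|LC(S)|}\sum_{S'\in LC(S)}\alpha_i(S') & \text{otherwise,}
\end{cases}
\qquad
RM_i=\frac{1}{2^n}\sum_{S\subseteq[n]}\alpha_i(S).
\]

Each of the three measures $\psi_i$ is thus a sum over divisions. The divisions in which $i$ votes \yes\ contribute its \yes-{\em voting power} $\psi_i^+$, and the others contribute its \no-{\em voting power} $\psi_i^-$. In particular, $SS_i^+=SS_i^-=\frac12 SS_i$.

\subsection{The Switching Process}

Fix a division $S$ and an ordering of the players. Call each player who is successful in $S$ once, in that order. A called player switches its vote unless it is decisive in the current division, in which case it keeps its vote and is a {\em holdout}. The outcome therefore never changes. Let $H$ be the set of holdouts.\footnote{The process goes on after a holdout is met. It thereby differs from the count of paths in the full lattice that is used in the proof of Lemma~7.1 of Abizadeh and Vetta (2022). With weights $1,1,2$ and quota $2$, for example, $\alpha_1(\emptyset)=\frac12$, but only a third of the paths from $\emptyset$ to $[3]$ meet a losing division in which player $1$ is decisive. We make no use of that count.}

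\begin{lemma}\label{lem:holdout}
If the process starts from $S$ and the ordering is uniformly random, then $\Pr(i\in H)=\alpha_i(S)$.
\end{lemma}

We now choose the division and the ordering together. Give the players independent times $t_1,\dots,t_n$, uniform in $[0,1]$; ties have probability zero and are ignored. From here on, the process uses the order of increasing time and starts from the division
\[
A=\{j: t_j\le \tfrac12\}.
\]
This division is uniformly distributed. Given $A$, the times of the successful players are independent and uniform in the same half of $[0,1]$, so their order is uniform too. Lemma~\ref{lem:holdout} therefore gives
\begin{equation}\label{eq:RM}
RM_i=\Pr(i\in H).
\end{equation}
For a \yes-blocker $b$, this event can be described without running the process. Put
\[
B=\{j: t_j\le t_b\}.
\]

\begin{lemma}\label{lem:blocker}
A \yes-blocker $b$ is a holdout if and only if $A\cup B$ wins. If $A$ loses, no other member of $A\cup B$ is a holdout.
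\end{lemma}

The three measures of a \yes-blocker's power are consequently
\begin{equation}\label{eq:three}
PB_b=\Pr(A\cup\{b\}\in\W),\qquad SS_b=\Pr(B\in\W),\qquad RM_b=\Pr(A\cup B\in\W).
\end{equation}
The first two formulas restate the definitions, because every set that omits $b$ loses. The third follows from (\ref{eq:RM}) and Lemma~\ref{lem:blocker}.

\section{The Subadditivity Blocker Postulates}\label{sec:sub}

The first pair of postulates says that players cannot increase their total power by forming a bloc with a blocker.

\subsection{The Two Postulates}

When a set $I\subseteq[n]$ forms a {\em bloc}, a lead member casts the votes of all of $I$, and the other members are deleted. Call the resulting game $\hat\G$, and write $\hat\psi_I$ for the lead member's power in it. A division $R$ of $\hat\G$ that contains the lead member wins exactly when $R\cup I\in\W$. Any other division $R$ wins exactly when $R\in\W$. The choice of lead member thus affects only the name of one player. The {\em strong subadditivity blocker postulate} is:
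\begin{enumerate}
\item[{\sc (sbk)}] $\hat\psi_I\le\sum_{i\in I}\psi_i$ whenever $I$ contains a \yes-blocker or a \no-blocker.
\end{enumerate}
The {\em weak} postulate asks for this only when all members of $I$ are \yes-blockers, or all are \no-blockers.

\subsection{Which Measures Are Subadditive?}

Here and below, the proofs are collected in Section~\ref{sec:appendix}.

\begin{theorem}\label{thm:PB-sub}
Both subadditivity blocker postulates fail for PB.
\end{theorem}

\begin{theorem}\label{thm:SS-sub}
For SS, the weak subadditivity blocker postulate holds and the strong one fails.
\end{theorem}

\begin{theorem}\label{thm:RM-sub}
Both subadditivity blocker postulates hold for RM.
\end{theorem}

The reason for Theorem~\ref{thm:RM-sub} is that, with the same times in both games, the bloc can be a holdout in $\hat\G$ only if one of its members is a holdout in $\G$.

\section{The Minimum-Power Blocker Postulates}\label{sec:min}

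The blocker's share postulate of Felsenthal and Machover (1998) bounds a blocker's fraction of the total power from below. Abizadeh and Vetta (2022) take as their benchmark the power $\psi_d$ of a dictator instead. For each of our three measures, $\psi_d=1$. The {\em strong minimum-power blocker postulate} is:
\begin{enumerate}
\item[{\sc (smp-1)}] $\psi_b\ge\psi_d/|T|$ whenever $b$ is a \yes-blocker and $T$ wins.
\item[{\sc (smp-2)}] $\psi_b\ge\psi_d/|T|$ whenever $b$ is a \no-blocker and $[n]\setminus T$ loses.
\end{enumerate}
In either case $b\in T$. The {\em weak} postulate asks for these bounds only when every member of $T$ is a blocker of the same kind as $b$.

\subsection{Which Measures Guarantee Minimum Power?}

\begin{theorem}\label{thm:PB-min}
Both minimum-power blocker postulates fail for PB.
\end{theorem}

\begin{theorem}\label{thm:SS-min}
Both minimum-power blocker postulates hold for SS.
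\end{theorem}

\begin{theorem}\label{thm:RM-min}
Both minimum-power blocker postulates hold for RM.
\end{theorem}

Theorem~\ref{thm:SS-min} is equivalent to a result of Felsenthal and Machover (1998). For Theorem~\ref{thm:RM-min}, Abizadeh and Vetta (2022) consider, division by division, the event that $b$ comes last among the members of $T$ still to be added. With (\ref{eq:three}), a single event of this kind proves both theorems.

\section{The Added-Blocker Postulate}\label{sec:add}

The last postulate concerns the arrival of a new player $0$ with a veto. In the game $\G^Y$ on $[n]\cup\{0\}$, a division $R$ wins when $0\in R$ {\em and} $R\setminus\{0\}\in\W$. In the game $\G^N$, it wins when $0\in R$ {\em or} $R\setminus\{0\}\in\W$. Abizadeh and Vetta (2022), refining a condition of Felsenthal and Machover (1998), require the following for all $i,j\in[n]$ for which the ratios are defined:
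\begin{enumerate}
\item[{\sc (add-1)}] $\psi_i^+(\G)/\psi_j^+(\G)=\psi_i^+(\G^Y)/\psi_j^+(\G^Y)$.
\item[{\sc (add-2)}] $\psi_i^-(\G)/\psi_j^-(\G)=\psi_i^-(\G^N)/\psi_j^-(\G^N)$.
\end{enumerate}
Together these form the {\em added-blocker postulate}.

\subsection{Which Measures Preserve the Ratios?}

\begin{theorem}\label{thm:PB-add}
The added-blocker postulate holds for PB.
\end{theorem}

\begin{theorem}\label{thm:SS-add}
The added-blocker postulate fails for SS.
\end{theorem}

\begin{theorem}\label{thm:RM-add}
The added-blocker postulate holds for RM.
\end{theorem}

\section{Conclusion}

Theorems~\ref{thm:RM-sub}, \ref{thm:RM-min} and~\ref{thm:RM-add} together say that RM obeys all five blocker postulates in every simple voting game. The proof also shows how RM relates to the classic measures. By (\ref{eq:three}), PB lets a \yes-blocker draw on the players who vote \yes, SS lets it draw on the players who precede it, and RM lets it draw on both. In particular, $RM_b\ge\max\{PB_b,SS_b\}$.

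\section{Appendix of Proofs}\label{sec:appendix}

It suffices to treat \yes-blockers. To see this, exchange the names \yes\ and \no\ in both votes and outcomes. This gives the dual game, in which $S$ wins exactly when $[n]\setminus S\notin\W$. The exchange preserves success, decisiveness, loyal children and the size of each player's side, so it preserves all three measures. It commutes with forming a bloc. Finally, it interchanges the two kinds of blocker, the powers $\psi^+$ and $\psi^-$, and the constructions $\G^Y$ and $\G^N$.

\subsection*{Proofs for Section~\ref{sec:measures}}

\begin{restated}{Lemma}{lem:holdout}
If the process starts from $S$ and the ordering is uniformly random, then $\Pr(i\in H)=\alpha_i(S)$.
\end{restated}
\begin{proof}
By monotonicity, a decisive player stays decisive when others leave its side, so it is a holdout wherever it stands in the ordering. An unsuccessful player is never called. This proves the lemma for both kinds of player. It also shows that $H$ depends only on the order of the set $F$ of players who are successful but not decisive in $S$.

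For $i\in F$, use induction on the number of successful players. The first member $j$ of $F$ is uniform in $F$, and its switch produces a uniformly random loyal child $S'$. The successful, non-decisive players of $S'$ all lie in $F\setminus\{j\}$, whose order given $j$ is still uniform. So, given $j$, the set $H$ is distributed as in the process started from $S'$, and $\Pr(i\in H\mid j)=\alpha_i(S')$ by induction. Averaging over $j$ gives $\alpha_i(S)$.
\end{proof}

\begin{restated}{Lemma}{lem:blocker}
A \yes-blocker $b$ is a holdout if and only if $A\cup B$ wins. If $A$ loses, no other member of $A\cup B$ is a holdout.
\end{restated}
\begin{proof}
Suppose $b\in A$, so that $A\cup B=A$. If $A$ wins, then $b$ is decisive and hence a holdout. If $A$ loses, none of its members is called.

Suppose $b\notin A$, so that $A$ loses and $A\cup B=B$. While $b$ votes \no, nobody else is decisive, so every player called before $b$ switches. When $b$ is called, the \yes-voters are therefore exactly $B\setminus\{b\}$. None of them is a holdout, and $b$ is one exactly when $B$ wins.
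\end{proof}

\subsection*{Proofs for Section~\ref{sec:sub}}

\begin{restated}{Theorem}{thm:PB-sub}
Both subadditivity blocker postulates fail for PB.
\end{restated}
\begin{proof}
Let $n=3$ and $\W=\{[3]\}$. Every player is a \yes-blocker with $PB_i=\frac14$, while the bloc of all three is a dictator, with power $1>\frac34$.
\end{proof}

\begin{restated}{Theorem}{thm:SS-sub}
For SS, the weak subadditivity blocker postulate holds and the strong one fails.
\end{restated}
\begin{proof}
Let $I$ consist of \yes-blockers, with lead member $b$. Applying (\ref{eq:three}) to $\hat\G$, with each remaining player keeping its time, gives $\widehat{SS}_I=\Pr(B\cup I\in\W)$. The last member of $I$, together with its predecessors, contains $B\cup I$. Being a \yes-blocker, it is pivotal in $\G$ whenever $B\cup I$ wins. Hence $\widehat{SS}_I\le\sum_{i\in I}SS_i$.

In the three-player game with minimal winning sets $\{1,2\}$ and $\{1,3\}$, player $1$ is a \yes-blocker and $SS=(\frac23,\frac16,\frac16)$. The bloc $\{1,2\}$ is a dictator, with power $1>\frac56$.
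\end{proof}

\begin{restated}{Theorem}{thm:RM-sub}
Both subadditivity blocker postulates hold for RM.
\end{restated}
\begin{proof}
Take a \yes-blocker $b\in I$ as lead member, and let each player of $\hat\G$ keep its time. Since $b$ is also a \yes-blocker in $\hat\G$, formula (\ref{eq:three}) for that game reads $\widehat{RM}_I=\Pr(A\cup B\cup I\in\W)$.

Now run the process in $\G$, and suppose that $I$ contains no holdout. Then $b\notin H$, so by Lemma~\ref{lem:blocker} the division $A$ loses and $A\cup B$ contains no holdout either. Thus the process ends with outcome \no\ and with all of $A\cup B\cup I$ voting \yes. It follows that $A\cup B\cup I$ loses. By the union bound and (\ref{eq:RM}),
\[
\widehat{RM}_I\ =\ \Pr(A\cup B\cup I\in\W)\ \le\ \Pr(H\cap I\ne\emptyset)\ \le\ \sum_{i\in I}RM_i.\qedhere
\]
\end{proof}

\subsection*{Proofs for Section~\ref{sec:min}}

\begin{restated}{Theorem}{thm:PB-min}
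Both minimum-power blocker postulates fail for PB.
\end{restated}
\begin{proof}
With $n=3$ and $\W=\{[3]\}$, the winning set $[3]$ consists of \yes-blockers of power $\frac14<\frac13$.
\end{proof}

\begin{restated}{Theorems~\ref{thm:SS-min} and}{thm:RM-min}
Both minimum-power blocker postulates hold for SS and for RM.
\end{restated}
\begin{proof}
Let $b$ be a \yes-blocker and let $T\in\W$. We have $T\subseteq B$ exactly when $b$ is the last member of $T$. So, by (\ref{eq:three}) and monotonicity,
\[
RM_b\ \ge\ SS_b\ \ge\ \Pr(T\subseteq B)\ =\ \frac1{|T|}.\qedhere
\]
\end{proof}

\subsection*{Proofs for Section~\ref{sec:add}}

\begin{restated}{Theorems~\ref{thm:PB-add} and}{thm:RM-add}
The added-blocker postulate holds for PB and for RM.
\end{restated}
\begin{proof}
Only winning divisions contribute to $\psi_i^+$. The map $S\mapsto S\cup\{0\}$ is a bijection from the winning divisions of $\G$ to those of $\G^Y$. It preserves the vote, success and decisiveness of each $i\in[n]$. It also matches up loyal children, since $0$ is decisive in every winning division of $\G^Y$. Hence it preserves $\alpha_i$. The weight of a division falls from $2^{-n}$ to $2^{-n-1}$, so for both measures $\psi_i^+(\G^Y)=\frac12\psi_i^+(\G)$ for all $i\in[n]$.
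\end{proof}

\begin{restated}{Theorem}{thm:SS-add}
The added-blocker postulate fails for SS.
\end{restated}
\begin{proof}
In the three-player game with minimal winning sets $\{1,2\}$ and $\{1,3\}$, we have $SS_1^+/SS_2^+=4$. In $\G^Y$, each of players $2$ and $3$ is pivotal exactly when its set of predecessors is $\{0,1\}$, which has probability $\frac1{12}$. By symmetry, players $0$ and $1$ have $\frac5{12}$ each. The ratio is now $5$.
\end{proof}

\section*{References}

\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Abizadeh, A. and A. Vetta (2022). The blocker postulates for measures of voting power. arXiv:2205.08368.
\item Abizadeh, A. and A. Vetta (2024). A recursive measure of voting power that satisfies reasonable postulates. {\em Games and Economic Behavior} 148: 535--565. Preprint (2021), arXiv:2105.03006.
\item Banzhaf, J. F. (1965). Weighted voting doesn't work: a mathematical analysis. {\em Rutgers Law Review} 19: 317--343.
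\item Felsenthal, D. S. and M. Machover (1998). {\em The Measurement of Voting Power: Theory and Practice, Problems and Paradoxes}. Edward Elgar.
\item Owen, G. (1972). Multilinear extensions of games. {\em Management Science} 18(5, part 2): 64--79.
\item Penrose, L. S. (1946). The elementary statistics of majority voting. {\em Journal of the Royal Statistical Society} 109: 53--57.
\item Shapley, L. S. and M. Shubik (1954). A method for evaluating the distribution of power in a committee system. {\em American Political Science Review} 48: 787--792.
\item Spencer, J. (1995). Asymptotic packing via a branching process. {\em Random Structures and Algorithms} 7: 167--172.
\end{list}

\end{document}
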